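\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Real rank zero for higher rank graph algebras]{A characterisation of real rank zero for higher rank graph algebras}
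\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L80}
\keywords{Higher-rank graph; real rank zero; graph trace; $K_0$-liftable}

\begin{document}

\begin{abstract}
We determine which row-finite $k$-graphs with no sources have $C^*$-algebras of real rank
zero, with no assumption on $k$, on the ideal lattice, or of pure infiniteness. Real rank zero
holds if and only if the graph is strongly aperiodic, the periodic paths are null for every
graph trace, and the algebra is $K_0$-liftable. For $k\le3$ the last condition is a
homological condition on the adjacency matrices. We show by example that for $k\ge4$ it is not
determined by the adjacency matrices, even for purely infinite algebras. The construction also
gives two $3$-graphs with the same skeleton and different $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra has \emph{real rank zero} if the invertible elements are dense among the
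self-adjoint elements of its unitisation \cite{BP}. For the algebra of a directed graph this
happens exactly when the graph satisfies Condition~(K) \cite{HS}. For the higher rank graphs of
Kumjian and Pask \cite{KP} the question is harder, since both traces and $K$-theory can
obstruct real rank zero. In this paper we answer it for all row-finite $k$-graphs with no
sources.

Our starting point is a theorem of Pask, Sierakowski and Sims \cite[Theorem~4.3]{PSS}. They
showed that a \emph{purely infinite $2$-graph} algebra $C^*(\Lambda)$ has real rank zero if and
only if $\Lambda$ is strongly aperiodic and a map $H_1(j^H)$ of homology groups is injective for
each saturated hereditary set $H$. Their proof rests on the characterisation by Pasnicu and
R{\o}rdam \cite{PR} of real rank zero for purely infinite $C^*$-algebras in terms of
$K_0$-liftability, and they gave an example showing that their criterion fails without pure
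infiniteness. Recently Pask \cite[Theorem~4.1]{Pask} treated a class of graphs of arbitrary
rank, again with purely infinite algebras, and with finite ideal lattice. On the stably finite
side, real rank zero was characterised for the simple algebras of rank-$2$ Bratteli diagrams in
\cite{PRRS}. Related results for groupoids include those of Phillips \cite{Phi} on free minimal
$\ZZ^d$-actions, of Elek and Tim\'ar \cite{ET} on minimal principal amenable ample groupoids,
and of An and Liu \cite{AL} on algebras of complexity rank one.

We show that exactly one further obstruction is needed. Call $\Lambda$ \emph{tracially
aperiodic} if the eventually periodic paths are null for the measures determined by its graph
traces; Definition~\ref{def:ta} expresses this in terms of finite paths. Our main result,
Theorem~\ref{thm:main}, says that \emph{$C^*(\Lambda)$ has real rank zero if and only if
$\Lambda$ is strongly aperiodic and tracially aperiodic and $C^*(\Lambda)$ is $K_0$-liftable.}
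For $k\le3$ the last condition can be replaced by injectivity of the maps $H_1(j^H)$. The
tracial condition can be omitted when $C^*(\Lambda)$ is purely infinite, which recovers the
theorem of \cite{PSS}, and also when $\Lambda$ has finitely many vertices. For simple algebras
it is the only condition (Corollary~\ref{cor:cases}).

The proof has two parts. In Section~\ref{sec:ta} we show that, after deleting a small set of
units, any compact piece of the infinite-path groupoid lies in a compact principal subgroupoid.
The idea of cutting along a thin boundary is taken from \cite{Phi}, and our tiling is of
Ornstein--Weiss type \cite{OW}. To pass from smallness in measure to smallness in the
Murray--von Neumann order we use augmenting paths, in the manner of \cite{EL,LN,DZ}. Comparison
theorems for amenable actions and groupoids have recently been obtained in \cite{GL,ET,LMW}. In
particular, \cite[Theorem~B]{LMW} gives $3a\le2b\Rightarrow a\le b$ in the type semigroup of an
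amenable ample groupoid with compact unit space, and almost unperforation in the minimal case.
We need a statement about measures without minimality, and we prove it directly. In
Section~\ref{sec:rr0} we give a sufficient condition for a general $C^*$-algebra to have real
rank zero (Proposition~\ref{prop:criterion}). Its proof develops the Schur complement arguments
of \cite{BP}, and takes the place of the theorem of \cite{PR}.

One would like a criterion in terms of adjacency matrices in every rank. In
Section~\ref{sec:examples} we prove that there is none. For each $k\ge4$ we construct two
strongly aperiodic $k$-graphs with the same skeleton and purely infinite $C^*$-algebras, exactly
one of which has real rank zero. They are built from two $3$-graphs with the same skeleton and
non-isomorphic $K_0$-groups. This gives a negative answer to the question, discussed in
\cite{FGS}, whether the $K$-theory of a $k$-graph algebra is independent of the factorisation
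rules. Our examples leave open the case of graphs with one vertex.

\section{Preliminaries and notation}\label{sec:prelims}

Throughout, $\Lambda$ is a row-finite $k$-graph with no sources, and we use the conventions of
\cite{KP,PSS}. We write $X=\Lambda^\infty$ for the infinite-path space, $Z(\lambda)$ for the
cylinder set of $\lambda\in\Lambda$, and $\sigma^n$, $n\in\NN^k$, for the shift maps, which are
local homeomorphisms. The infinite-path groupoid is
\[
\Gg=\{(x,m-n,y):\sigma^mx=\sigma^ny\},
\]
with range $r(x,n,y)=x$, source $s(x,n,y)=y$ and degree $c(x,n,y)=n$. It is amenable and has a
basis of compact open bisections. We identify $C^*(\Lambda)$ with $C^*(\Gg)$ \cite{KP}, and
write $\Phi:C^*(\Lambda)\to C_0(X)$ for the faithful conditional expectation and $\gamma$ for
the gauge action.

A path $x\in X$ is \emph{aperiodic} if $\sigma^mx\ne\sigma^nx$ whenever $m\ne n$; equivalently,
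its isotropy group is trivial. The graph is \emph{aperiodic} if such paths are dense, and
\emph{strongly aperiodic} if $\Lambda\setminus\Lambda H$ is aperiodic for every saturated
hereditary $H\subsetneq\Lambda^0$. Let $I_H$ be the ideal generated by $\{s_v:v\in H\}$. Then
$C^*(H\Lambda)$ is a full corner of $I_H$, and
$C^*(\Lambda)/I_H\cong C^*(\Lambda\setminus\Lambda H)$ \cite[Theorem~5.2]{RSY}. By
\cite[Corollary~3.9]{PSS}, $\Lambda$ is strongly aperiodic if and only if every ideal is some
$I_H$, if and only if the aperiodic paths are dense in every closed invariant subset of $X$.

A $C^*$-algebra $A$ is \emph{$K_0$-liftable} if $K_0(A)\to K_0(A/I)$ is surjective for every
ideal $I$, or equivalently if every $K_1(I)\to K_1(A)$ is injective. Real rank zero implies
$K_0$-liftability; see \cite{PR} or the proof of \cite[Theorem~4.3]{PSS}.

For $K\subseteq X$ let $\Gg|_K=r^{-1}(K)\cap s^{-1}(K)$, and let $O(K)=r(s^{-1}(K))$ be the
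union of the orbits that meet $K$. Suppose that $K$ is compact open. We write $M(K)$ for the
compact, possibly empty, set of $\Gg|_K$-invariant probability measures on $K$. Each of these
extends uniquely to an invariant Radon measure on $O(K)$, which we denote by the same symbol.
The ideal generated by $1_K$ is the closure of $C_c(\Gg|_{O(K)})$. The projections $1_{K'}$
with $K'\subseteq O(K)$ compact open form an approximate unit for it.

For a local homeomorphism $\varphi$ and a compactly supported function $f$ we write
$\varphi_*f(z)=\sum_{\varphi(y)=z}f(y)$. Let $\Cc$ be the cone of locally constant, compactly
supported functions $X\to[0,\infty)$. For integer-valued $f\in\Cc$, let $[f]$ be the
Murray--von Neumann class of $\bigoplus_{j\ge1}1_{\{f\ge j\}}$ over $C^*(\Lambda)$. The map
$f\mapsto[f]$ is additive, and $[1_{r(U)}]=[1_{s(U)}]$ for compact open bisections $U$. Hence
$[\sigma^n_*f]=[f]$. Similarly $\int\sigma^n_*f\,d\mu=\int f\,d\mu$ for invariant measures
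$\mu$.

\section{Tracial aperiodicity}\label{sec:ta}

In this section we introduce the tracial obstruction, and describe the groupoid when that
obstruction vanishes. A \emph{graph trace} is a function $g:\Lambda^0\to[0,\infty]$ such that
$g(v)=\sum_{\lambda\in v\Lambda^n}g(s(\lambda))$ for all $v$ and $n$. Note that we allow the
value $\infty$.

\begin{defn}\label{def:ta}
We say that $\Lambda$ is \emph{tracially aperiodic} if for every graph trace $g$, every vertex
$v$ with $g(v)<\infty$, and all $m\ne n$ in $\NN^k$,
\begin{equation}\label{eq:ta}
\inf_{p\in\NN^k}\ \sum_{\substack{\lambda\in v\Lambda^{(m\vee n)+p}\\
\lambda(m,m+p)=\lambda(n,n+p)}}g(s(\lambda))=0 .
\end{equation}
\end{defn}

If $g(v)<\infty$, then $\mu_{g,v}(Z(\lambda))=g(s(\lambda))$, $\lambda\in v\Lambda$, defines a
finite $\Gg|_{Z(v)}$-invariant measure on $Z(v)$. The left side of \eqref{eq:ta} is the
$\mu_{g,v}$-measure of the closed set
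\[
P_{v,m,n}=\{x\in Z(v):\sigma^mx=\sigma^nx\}.
\]
The main result of the section is the following.

\begin{thm}\label{thm:approx}
Suppose that $\Lambda$ is tracially aperiodic. Let $W,K\subseteq X$ be compact open with
$K\subseteq O(W)$, let $E\subseteq\Gg|_K$ be compact, and let $N\ge1$. Then there are a compact
open $B\subseteq K$ and a compact open principal subgroupoid $R\subseteq\Gg$ with unit space
$K\setminus B$ such that
\[
E\cap\Gg|_{K\setminus B}\subseteq R\qquad\text{and}\qquad N[1_B]\le[1_W].
\]
\end{thm}

We prove this after a series of lemmas. The first relates Definition~\ref{def:ta} to measures
and traces. The trace used in part~(2) is well known; see \cite{LZ} for the general connection
between traces and essential freeness.

\begin{lemma}\label{lem:measures}
\begin{enumerate}
\item If $\Lambda$ is tracially aperiodic and $K\subseteq X$ is compact open, then every
$\mu\in M(K)$ is concentrated on the aperiodic paths.
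\item If $C^*(\Lambda)$ has real rank zero or is purely infinite, then $\Lambda$ is tracially
aperiodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $g(v)=\mu(Z(v))$ if $Z(v)\subseteq O(K)$, and $g(v)=\infty$ otherwise. A cylinder
$Z(\lambda)$ lies in $O(K)$ if and only if $Z(s(\lambda))$ does, and then the two have the same
measure. So $g$ is a graph trace, and $\mu$ agrees with $\mu_{g,v}$ on each
$Z(v)\subseteq O(K)$. The paths in $O(K)$ that are not aperiodic are covered by the countably
many sets $\lambda P_{s(\lambda),m,n}$ with $Z(\lambda)\subseteq O(K)$ and $m\ne n$. These are
null by invariance and \eqref{eq:ta}.

(2) Fix $g,v,m,n$ as in Definition~\ref{def:ta}. Let $\pi$ be the representation on
$\ell^2(X)$ with $\pi(s_\lambda)\delta_x=\delta_{\lambda x}$ for $x\in Z(s(\lambda))$. Define a
bounded positive functional on $s_vC^*(\Lambda)s_v$ by
\[
\omega(a)=\int\langle\pi(a)\delta_x,\delta_x\rangle\,d\mu_{g,v}(x).
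\]
For a compact open bisection $U\subseteq\Gg|_{Z(v)}$, the number $\omega(1_U)$ is the measure of
the fixed-point set of $U$. A second such bisection $V$ carries the fixed points of $UV$ onto
those of $VU$, so $\omega$ is a trace. Let $y=\sum s_\lambda s_\nu^*$, summed over
$\lambda\in v\Lambda^m$ and $\nu\in v\Lambda^n$ with $s(\lambda)=s(\nu)$. Then
$\omega(y)=\mu_{g,v}(P_{v,m,n})$, and we must show that this is zero.

If $C^*(\Lambda)$ is purely infinite, then $s_v$ is properly infinite, so $\omega=0$. If
$C^*(\Lambda)$ has real rank zero, then $s_vC^*(\Lambda)s_v$ is the closed span of its
projections. Each projection $p$ is homotopic to $\gamma_z(p)$, so
$\omega\circ\gamma_z=\omega$ for all $z\in\TT^k$. Since $\gamma_z(y)=z^{m-n}y$, we obtain
$\omega(y)=0$.
\end{proof}

\begin{lemma}\label{lem:tiling}
Suppose that $\Lambda$ is tracially aperiodic. Let $K\subseteq X$ be compact open, let
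$E\subseteq\Gg|_K$ be compact, and let $\eta>0$. There are a compact open $B\subseteq K$ with
$\mu(B)<3\eta$ for all $\mu\in M(K)$, and a compact open principal subgroupoid $R$ with unit
space $K\setminus B$ that contains $E\cap\Gg|_{K\setminus B}$.
\end{lemma}

\begin{proof}
We may assume that $E=E^{-1}$. By compactness there is $p\in\NN^k$ such that $p+n\in\NN^k$ and
$\sigma^{p+n}x=\sigma^py$ for all $(x,n,y)\in E$. Choose a cube $Q\subseteq p+\NN^k$ so large
that $\partial Q=\{m\in Q:m+c(E)\not\subseteq Q\}$ satisfies $|\partial Q|\le\eta^2|Q|$.

The set of $x\in K$ with $\sigma^{l+m}x=\sigma^{l+n}x$ for some $l,m,n\in Q$, $m\ne n$, is
closed. By Lemma~\ref{lem:measures} it is null for every $\mu\in M(K)$. It is a decreasing
intersection of compact open sets, so by Dini's theorem on $M(K)$ it lies in a compact open
$B_0\subseteq K$ with $\mu(B_0)<\eta$ for all $\mu\in M(K)$. Put $Y_0=K\setminus B_0$ and
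$S=\bigcup_{l\in Q}\sigma^l(Y_0)$. For $z\in S$ the points $\sigma^nz$, $n\in Q$, are distinct.
So we can partition $S$ into compact open sets $U_1,\dots,U_J$ such that, for each $i$, the sets
$\sigma^n(U_i)$, $n\in Q$, are pairwise disjoint. Because the shifts commute, the preimages
$\sigma^{-n}(U_i)$, $n\in Q$, are then pairwise disjoint too.

Put $b=\sum_{n\in\partial Q}\sigma^n_*1_K$, and for compact open $Y\subseteq K$ put
$a_Y=\sum_{n\in Q}\sigma^n_*1_Y$. For $i=1,\dots,J$ in turn, define compact open sets
\begin{align*}
V_i&=\{z\in U_i:b(z)\le\eta\,a_{Y_{i-1}}(z)\},&
T_i&=Y_{i-1}\cap\bigcup_{n\in Q}\sigma^{-n}(V_i),\\
B_i&=K\cap\bigcup_{n\in\partial Q}\sigma^{-n}(V_i),&
Y_i&=Y_{i-1}\setminus T_i .
\end{align*}
Let $B=B_0\cup\dots\cup B_J\cup Y_J$, and fix $\mu\in M(K)$. For $i\ge1$ we have
\[
\mu(B_i)=\int_{V_i}b\,d\mu\le\eta\int_{V_i}a_{Y_{i-1}}\,d\mu=\eta\,\mu(T_i),
\]
and the $T_i$ are disjoint, so $\sum_{i\ge1}\mu(B_i)\le\eta$. The function $a_{Y_J}$ vanishes
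off $S$ and on each $V_i$. On $U_i\setminus V_i$ we have
$\eta a_{Y_J}\le\eta a_{Y_{i-1}}<b$. Thus $\eta a_{Y_J}\le b$ everywhere. Integrating gives
$\eta|Q|\mu(Y_J)\le|\partial Q|$, so $\mu(Y_J)\le\eta$. Hence $\mu(B)<3\eta$.

Each $x\in K\setminus B$ lies in a unique $T_i$, and there is a unique $m(x)\in Q$ with
$\sigma^{m(x)}x\in V_i$. The function $m$ is locally constant, and $m(x)\notin\partial Q$.
Therefore
\[
R=\{(x,m(x)-m(y),y):x,y\in K\setminus B,\ \sigma^{m(x)}x=\sigma^{m(y)}y\}
\]
is a compact open principal subgroupoid. Let $(x,n,y)\in E$ with $x\in T_j\setminus B$ and
$y\in T_i\setminus B$. By symmetry of $E$ and $R$ we may assume that $i\le j$. Then
$m(y)+n\in Q$ and $\sigma^{m(y)+n}x=\sigma^{m(y)}y\in V_i$. As $x\in Y_{i-1}$, it follows that
$x\in T_i$ and $m(x)=m(y)+n$. So $(x,n,y)\in R$.
\end{proof}

It remains to compare $1_B$ with $1_W$. We first do so fractionally. For $f,f'\in\Cc$, a
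\emph{transport} from $f$ to $f'$ is a locally constant, compactly supported function
$t:\Gg\to[0,\infty)$ with $s_*t=f$ and $r_*t\le f'$. For a finite nonempty $F\subseteq\ZZ^k$ we
write $f\preceq_Ff'$ if there is a transport with $c(\supp t)\subseteq F$. We write
$f\preceq f'$ if this holds for some $F$.

These relations respect sums and positive scalars, and they persist if we decrease $f$ or
increase $f'$. Moreover
\begin{equation}\label{eq:compose}
f\preceq_Ff'\quad\text{and}\quad f'\preceq_{F'}f''\qquad\text{imply}\qquad f\preceq_{F+F'}f''.
\end{equation}
Indeed, if $t$ and $t'$ are the given transports, then the convolution $t'*(1/f')*t$ is a
transport from $f$ to $f''$, where $1/f'$ is taken to be zero off $\supp f'$. Finally, if $K$
and $W$ are compact open and $K\subseteq O(W)$, then $1_K\preceq C1_W$ for some $C\ge1$. This is
because $K$ is a disjoint union of finitely many sources of compact open bisections with ranges
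in $W$.

\begin{lemma}\label{lem:HB}
Let $B\subseteq K$ be compact open and let $\delta>0$. If $\mu(B)<\delta$ for all
$\mu\in M(K)$, then $1_B\preceq\delta1_K$.
\end{lemma}

\begin{proof}
Assume that $K\neq\emptyset$. Consider the subspace of $C(K,\RR)$ consisting of the functions
$r_*t-s_*t$, where $t$ is real, locally constant and compactly supported on $\Gg|_K$. Suppose
that it misses the open convex set $\{\varphi:\varphi<\delta1_K-1_B\}$. Then the Hahn--Banach
theorem gives a nonzero functional that vanishes on the subspace and is negative on this set.
Such a functional is positive, and after normalisation it is a measure $\mu\in M(K)$ with
$\mu(B)\ge\delta$, contrary to hypothesis.

So there are $t$ and $0<\delta'<\delta$ with $1_B+r_*t-s_*t\le\delta'1_K$. Replacing $t(\alpha)$
by $t_+(\alpha)+t_-(\alpha^{-1})$, we may assume that $t\ge0$. With $u=s_*t$ we get
$1_B+u\preceq1_B+r_*t\le\delta'1_K+u$. By iteration $n1_B+u\preceq n\delta'1_K+u$ for all $n$.
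For large $n$ the right side is at most $n\delta1_K$.
\end{proof}

The next lemma is the key to the comparison. The cost of rounding a transport depends only on
the number of degrees that it uses, and not on the number of paths.

\begin{lemma}\label{lem:round}
If $f,f'\in\Cc$ are integer-valued and $|F|f\preceq_Ff'$, then $[f]\le[f']$.
\end{lemma}

\begin{proof}
Write the transport as $\sum_{n\in F}t_n$ with $t_n$ supported in $c^{-1}(n)$. Put
$f_n=s_*t_n$ and $f'_n=r_*t_n$. Choose $p$ such that $p+F\subseteq\NN^k$ and
$\sigma^{p+n}\circ r=\sigma^p\circ s$ on each $\supp t_n$. Then
$\sigma^p_*f_n=\sigma^{p+n}_*f'_n$.

Since $\sum_n\sigma^p_*f_n=|F|\sigma^p_*f$, at each point some $\sigma^p_*f_n$ is at least
$\sigma^p_*f$. Partitioning $X$ according to the first such $n$, we write
$\sigma^p_*f=\sum_nh_n$ with $h_n\in\Cc$ integer-valued and $h_n\le\sigma^{p+n}_*f'_n$. Choose
$l\ge p+n$ for all $n\in F$. Then
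\[
h:=\sum_n\sigma^{l-p-n}_*h_n\le\sum_n\sigma^l_*f_n'\le\sigma^l_*f',
\]
and so $[f]=[h]\le[f']$.
\end{proof}

We also need a clopen form of the Hopcroft--Karp algorithm \cite{HK}. Versions of it appear in
\cite{EL,GL,LMW}; we include a proof. Let $P,Q,E$ be compact totally disconnected Hausdorff
spaces, and let $s:E\to P$ and $r:E\to Q$ be local homeomorphisms. We view these data as a
bipartite multigraph. A \emph{matching} is a set $M\subseteq E$ on which $r$ and $s$ are
injective. An \emph{alternating walk} starts at an unmatched vertex of $P$, and alternately
moves forwards along an edge of $E$ and backwards along an edge of $M$. Its \emph{length} is the
number of forward steps. It is \emph{augmenting} if it ends at an unmatched vertex of $Q$.

\begin{lemma}\label{lem:matching}
For each $L\geq0$ there is a clopen matching with no augmenting walk of length at most $L$.
\end{lemma}

\begin{proof}
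For $L=0$ take the empty matching. Suppose that $M$ is clopen and has no augmenting walk of
length less than $L$. Let the \emph{level} of a vertex be the least length of an alternating
walk ending there, or $\infty$ if there is none. A forward step raises the level by at most one.
The two ends of an edge of $M$ have the same level. Unmatched vertices of $Q$ have level at
least $L$.

Let $\Ww$ be the compact space of augmenting walks of length $L$. Along such a walk each forward
step raises the level by exactly one, so its $2L$ vertices are distinct. The maps that send a
walk to its successive vertices are local homeomorphisms. So $\Ww$ has a finite clopen partition
into sets that each consist of pairwise vertex-disjoint walks. Go through these sets in turn,
keeping the walks that are disjoint from all walks kept earlier. This gives a clopen maximal
family $\Ww'$ of disjoint walks in $\Ww$. Form a clopen matching $M'$ from $M$ by deleting the
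backward edges of these walks and adding their forward edges, which we call \emph{new}.

An $M'$-augmenting walk begins and ends at $M$-unmatched vertices, so it goes from level $0$ to
level at least $L$. A backward step along a new edge lowers the level, and any other backward
step preserves it. So if the walk has length at most $L$, then it has length $L$ and never moves
backwards along a new edge. It then belongs to $\Ww$. It also avoids the vertices of the walks
in $\Ww'$, since all of these are matched by new edges. This contradicts maximality.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $B,W\subseteq X$ be compact open. If $4N1_B\preceq1_W$, then $N[1_B]\le[1_W]$.
\end{lemma}

\begin{proof}
We first set aside part of $W$. By hypothesis, each orbit that meets $B$ contains at least two
points of $W$. By compactness there are compact open bisections
$U_1,\dots,U_J\subseteq\Gg|_W$ with $s(U_i)\cap r(U_i)=\emptyset$ and
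$B\subseteq\bigcup_iO(s(U_i))$. Go through these in turn, keeping those arrows that share no
endpoint with an arrow kept earlier. We obtain a compact open bisection $U\subseteq\Gg|_W$ with
$s(U)\cap r(U)=\emptyset$ and $B\subseteq O(s(U))$. Put $W_0=s(U)$ and $W_1=W\setminus W_0$.
Then $1_W\preceq2\cdot1_{W_1}$. Hence there are $F$, $F'$ and $C$ such that
\[
2N1_B\preceq_F1_{W_1}\qquad\text{and}\qquad N1_B\preceq_{F'}C1_{W_0}.
\]
Let $t$ be a transport for the first relation. Let $F_L$ be the sum of $F'$ and $L$ copies of
$F-F$. Since $|F_L|$ grows polynomially in $L$, we can fix $L$ with $C|F_L|\le2^L$.

Apply Lemma~\ref{lem:matching} with $P=B\times\{1,\dots,N\}$, $Q=W_1$ and
$E=\supp t\times\{1,\dots,N\}$ to get a matching $M$. For a clopen $S\subseteq P$, let
$f_S(x)$ be the number of $i$ with $(x,i)\in S$. Let $S_0\subseteq P$ be the set of unmatched
vertices. For $0\le j<L$, let $Q_j$ be the set of neighbours of $S_j$, and let $S_{j+1}$ be the
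set of vertices matched to $Q_j$. Every vertex of $Q_j$ is matched, because there is no
augmenting walk of length at most $L$.

The function $\alpha\mapsto t(\alpha)f_{S_j}(s(\alpha))/N$ is a transport from $2f_{S_j}$ to
$1_{Q_j}$. Reversing the edges of $M$ gives $1_{Q_j}\preceq_{-F}f_{S_{j+1}}$. Since
$f_{S_L}\le N1_B$, it follows from \eqref{eq:compose} that
\[
2^Lf_{S_0}\preceq_{F_L}C1_{W_0}.
\]
By the choice of $L$ and Lemma~\ref{lem:round}, we get $[f_{S_0}]\le[1_{W_0}]$. The matching
itself gives $[f_{P\setminus S_0}]\le[1_{W_1}]$. Adding the two inequalities completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Choose $C$ with $1_K\preceq C1_W$. Apply Lemma~\ref{lem:tiling} with $3\eta=1/(4NC)$ to obtain
$B$ and $R$. Lemma~\ref{lem:HB} gives $4N1_B\preceq C^{-1}1_K\preceq1_W$, and
Lemma~\ref{lem:comparison} gives $N[1_B]\le[1_W]$.
\end{proof}

\section{Real rank zero}\label{sec:rr0}

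Let $M_1,\dots,M_k$ be the adjacency matrices of $\Lambda$, so that
$M_i(u,v)=|u\Lambda^{e_i}v|$. Evans' complex \cite{Eva} is the Koszul complex
$D^\Lambda_*=\bigwedge^*\ZZ^k\otimes\ZZ\Lambda^0$ of the commuting endomorphisms $1-M_i^t$ of
$\ZZ\Lambda^0$. For saturated hereditary $H$, extension by zero is an injective chain map
$j^H:D_*^{H\Lambda}\to D_*^\Lambda$ \cite[Example~4.2]{PSS}. The induced map $H_1(j^H)$ depends
only on the adjacency matrices.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a row-finite $k$-graph with no sources. The following are equivalent:
\begin{itemize}
\item[(i)] $C^*(\Lambda)$ has real rank zero.
\item[(ii)] $\Lambda$ is strongly aperiodic and tracially aperiodic, and $C^*(\Lambda)$ is
$K_0$-liftable.
\end{itemize}
If $k\le3$, then they are also equivalent to:
\begin{itemize}
\item[(iii)] $\Lambda$ is strongly aperiodic and tracially aperiodic, and $H_1(j^H)$ is
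injective for every saturated hereditary $H\subseteq\Lambda^0$.
\end{itemize}
\end{thm}

We begin with an arbitrary $C^*$-algebra $A$, its unitisation $\tilde A$, and a projection
$q\in A$. For a projection $p\in M_n(\tilde A)$ write $A_p=pM_n(\tilde A)p$. We call a
self-adjoint $x\in A_p$ \emph{$q$-regular} if $x\oplus0$ is a limit of invertible self-adjoint
elements of $A_{p\oplus q}$. The $q$-regular elements of $A_p$ form a closed set. The property is
preserved by $x\mapsto y^*xy$ for invertible $y\in A_p$, and by the isomorphisms between corners
that come from partial isometries.

\begin{lemma}\label{lem:schur}
\begin{enumerate}
\item Let $\mat xy{y^*}z\in A_{p\oplus p'}$ be self-adjoint, with $z$ invertible in $A_{p'}$.
This element is $q$-regular if and only if $x-yz^{-1}y^*$ is $q$-regular.
\item If $p$ is equivalent to a subprojection of $q$, then every self-adjoint element of $A_p$
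is $q$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix is congruent, by an invertible triangular matrix, to
$(x-yz^{-1}y^*)\oplus z$. So we may assume that $y=0$, and then the ``if'' part is clear.
Conversely, suppose that $\mat{x'}{y'}{y'^*}{z'}$ is invertible, self-adjoint and close to
$(x\oplus0)\oplus z$. Then $z'$ is invertible, and $x'-y'z'^{-1}y'^*$ is invertible,
self-adjoint and close to $x\oplus0$.

(2) Let $v^*v=p$ and $vv^*\le q$. For every $\varepsilon>0$ the element
\[
\begin{pmatrix}x&\varepsilon v^*\\ \varepsilon v&\varepsilon(q-vv^*)\end{pmatrix}
\]
is invertible in $A_{p\oplus q}$, because $\mat x\varepsilon\varepsilon0$ is invertible in
$M_2(A_p)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $A$ be a $K_0$-liftable $C^*$-algebra. Suppose that for all $d\in A_+$ and $\varepsilon>0$
there is a projection $q\in\overline{dAd}$ such that the ideal $I$ generated by $q$ has the
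following properties:
\begin{itemize}
\item[(a)] $(d-\varepsilon)_+\in I$;
\item[(b)] $I$ has an approximate unit of projections $e$ for which every self-adjoint element
of every $M_N(eAe)$ is $q$-regular.
\end{itemize}
Then $A$ has real rank zero.
\end{prop}

\begin{proof}
Let $a\in\tilde A$ be self-adjoint. We may assume that its scalar part is nonzero. Let
$\varepsilon>0$ be smaller than the modulus of that scalar, so that
$d=(\varepsilon-|a|)_+$ lies in $A$. Choose $q$ and $I$ for $d$ and $\varepsilon/2$, and let
$\pi:\tilde A\to\tilde A/I$ be the quotient map. By~(a) we have $|\pi(a)|\ge\varepsilon/2$, so
$\pi(a)$ is invertible. Since $q\in\overline{dAd}$, we have $\|aq\|\le\varepsilon$. Hence
$a_1=(1-q)a(1-q)$ is within $2\varepsilon$ of $a$.

It suffices to show that $a_1\in A_{1-q}$ is $q$-regular, since this says that $a_1$ is a limit
of invertible self-adjoint elements of $\tilde A$. By Lemma~\ref{lem:schur}(1), it is enough to
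show that
\[
\hat a=(a_1+q)\oplus1_n\oplus(-1_m)\in M_N(\tilde A),\qquad N=1+n+m,
\]
is $q$-regular for some $m$ and $n$.

Let $\bar p$ be the spectral projection of $\pi(a)=\pi(a_1+q)$ for $(0,\infty)$. By
$K_0$-liftability, $[\bar p]=[\pi(p')]-[1_l]$ for some $l$ and some projection $p'$ over
$\tilde A$. So for suitable $m$ and $n$, the projection $\bar p\oplus1_n\oplus0_m$ is homotopic
to the image of a projection over $\tilde A$. It therefore lifts to a projection
$p\in M_N(\tilde A)$. Now $\pi(p)$ is the positive spectral projection of the invertible element
$\pi(\hat a)$. Lift the positive and negative parts of $\pi(\hat a)$ to positive invertible
elements of $A_p$ and $A_{1-p}$. Their difference is an invertible self-adjoint
$z\in M_N(\tilde A)$ with
\[
\hat a=z+x,\qquad x\in M_N(I).
\]
Choose $e$ from the approximate unit in~(b) so that, with $e_N=e\otimes1_N$, the element
$z+x-e_Nxe_N$ is still invertible. Replacing $z$ by this element, we may assume that
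$x\in M_N(eAe)$.

Put $y=\bigl(\tfrac12x\ \ e_N\bigr)$ and $w=-\mat0{e_N}{e_N}0$, and consider the self-adjoint
matrix $\mat zy{y^*}w$. Both diagonal blocks are invertible in their corners. The two Schur
complements are
\[
z-yw^{-1}y^*=z+x=\hat a\qquad\text{and}\qquad w-y^*z^{-1}y\in M_{2N}(eAe).
\]
The second is $q$-regular by~(b). Two applications of Lemma~\ref{lem:schur}(1) show that the
first is too.
\end{proof}

The next two lemmas verify (a) and (b) for $k$-graph algebras.

\begin{lemma}\label{lem:room}
Suppose that $\Lambda$ is strongly aperiodic. Let $A=C^*(\Lambda)$, $d\in A_+$ and
$\varepsilon>0$. There is a compact open $W\subseteq X$ such that $1_W$ is equivalent to a
projection in $\overline{dAd}$, and $(d-\varepsilon)_+$ lies in the ideal generated by $1_W$.
\end{lemma}

\begin{proof}
Call a compact open set $W$ \emph{good} if $1_Wd1_W\ge\eta1_W$ for some $\eta>0$. In that case
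$v=d^{1/2}(1_Wd1_W)^{-1/2}$ satisfies $v^*v=1_W$ and $vv^*\in\overline{dAd}$.

Every aperiodic path $x$ with $\Phi(d)(x)>0$ lies in a good set. To see this, choose
$b\in C_c(\Gg)$ self-adjoint with $\|d-b\|<\Phi(d)(x)/4$. The compact set $\supp b\setminus X$
contains no arrow from $x$ to $x$. So $1_Wb1_W=\Phi(b)1_W\ge\frac12\Phi(d)(x)1_W$ for all
sufficiently small compact open neighbourhoods $W$ of $x$, and these are good.

Let $J$ be the ideal generated by the $1_W$ with $W$ good. Then $J=I_H$ for some $H$. Suppose
that $d\notin J$. The expectation on $C^*(\Lambda\setminus\Lambda H)$ is faithful, so $\Phi(d)$
is not identically zero on $(\Lambda\setminus\Lambda H)^\infty$. By strong aperiodicity it is
positive at some aperiodic point of that set. This point lies in a good set $W$, and then $1_W$
has nonzero image in $A/J$, a contradiction. So $d\in J$.

It follows that $d$ is within $\varepsilon$ of the ideal generated by $1_{W_1},\dots,1_{W_n}$
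for finitely many good sets $W_i$. Hence $(d-\varepsilon)_+$ lies in that ideal. Take $\eta$
that works for all the $W_i$, and a self-adjoint $b\in C_c(\Gg)$ with $\|d-b\|<\eta/4$. Let
$E=E^{-1}$ be a compact open set containing $\supp b$ and all the $W_i$. Define recursively
\[
W_i'=W_i\setminus r\bigl(E\cap s^{-1}(W_1'\cup\dots\cup W'_{i-1})\bigr),
\]
and let $W$ be the disjoint union of the $W_i'$. Every $W_i$ lies in $O(W)$, so
$(d-\varepsilon)_+$ lies in the ideal generated by $1_W$. Also $1_{W_i'}b1_{W_j'}=0$ for
$i\ne j$, so $1_Wb1_W\ge\frac34\eta1_W$. Thus $1_Wd1_W\ge\frac12\eta1_W$, and $W$ is good.
\end{proof}

\begin{lemma}\label{lem:regular}
Suppose that $\Lambda$ is tracially aperiodic, and let $A=C^*(\Lambda)$. Let $W$ and
$K\subseteq O(W)$ be compact open, and let $q\in A$ be a projection equivalent to $1_W$. Then
every self-adjoint $h\in M_N(1_KA1_K)$ is $q$-regular.
\end{lemma}

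\begin{proof}
The $q$-regular elements form a closed set, so we may assume that the entries of $h$ are
supported in a compact set $E\subseteq\Gg|_K$. Take $B$ and $R$ from Theorem~\ref{thm:approx},
and put $p=1_B\otimes1_N$ and $p'=1_{K\setminus B}\otimes1_N$. Then $p'hp'$ lies in
$M_N(C^*(R))$. Since $R$ is compact, principal and totally disconnected, this is an AF algebra
with unit $p'$. So after an arbitrarily small perturbation of $h$, we may assume that $p'hp'$ is
invertible in $A_{p'}$. Its Schur complement lies in $A_p$, and $[p]=N[1_B]\le[q]$. The two
parts of Lemma~\ref{lem:schur} now show that $h$ is $q$-regular.
\end{proof}

The last lemma extends \cite[Lemma~4.7]{PSS} from rank $2$ to rank $3$.

\begin{lemma}\label{lem:homology}
Let $k\le3$, and let $H\subseteq\Lambda^0$ be saturated and hereditary. Then the map
$K_1(I_H)\to K_1(C^*(\Lambda))$ is injective if and only if $H_1(j^H)$ is injective.
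\end{lemma}

\begin{proof}
We may assume that $\emptyset\ne H\ne\Lambda^0$, and we may replace $I_H$ by its full corner
$C^*(H\Lambda)$. Evans' spectral sequence \cite[Theorem~3.15]{Eva} converges to
$K_*(C^*(\Lambda))$. It has $E^2_{a,b}=H_a(D_*^\Lambda)$ for even $b$, and $E^2_{a,b}=0$ for odd
$b$. By \cite[Lemmas~4.5 and~4.6]{PSS}, which hold for all $k$, the inclusion
$C^*(H\Lambda)\to C^*(\Lambda)$ induces a morphism of spectral sequences. This morphism is
$H_*(j^H)$ on the second page, and is compatible with the map in $K$-theory.

For $k\le3$, no nonzero differential on the second or later pages enters or leaves the column
$a=1$, and none enters the column $a=3$. So there is an exact sequence
\[
0\longrightarrow H_1(D^\Lambda_*)\longrightarrow K_1(C^*(\Lambda))\longrightarrow
H_3(D^\Lambda_*),
\]
which is natural for $H\Lambda\subseteq\Lambda$. Since $D^\Lambda_4=0$, the group
$H_3(D_*^\Lambda)$ is a subgroup of $D_3^\Lambda$, and so $H_3(j^H)$ is injective. A diagram
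chase completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~(i). Then $C^*(\Lambda)$ is $K_0$-liftable, $\Lambda$ is strongly aperiodic by
\cite[Lemma~4.1]{PSS}, and $\Lambda$ is tracially aperiodic by Lemma~\ref{lem:measures}.

Assume~(ii). Given $d$ and $\varepsilon$, take $W$ from Lemma~\ref{lem:room}, and let
$q\in\overline{dC^*(\Lambda)d}$ be equivalent to $1_W$. Then $q$ and $1_W$ generate the same
ideal, so condition~(a) of Proposition~\ref{prop:criterion} holds. By Lemma~\ref{lem:regular},
condition~(b) holds for the approximate unit of projections $1_K$ with $K\subseteq O(W)$. This
gives~(i).

Finally, when $\Lambda$ is strongly aperiodic every ideal is some $I_H$. So (ii) and (iii) are
equivalent for $k\le3$ by Lemma~\ref{lem:homology}.
\end{proof}

\begin{cor}\label{cor:cases}
Let $\Lambda$ be a row-finite $k$-graph with no sources.
\begin{enumerate}
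\item If $C^*(\Lambda)$ is simple, then it has real rank zero if and only if $\Lambda$ is
tracially aperiodic.
\item If $C^*(\Lambda)$ is purely infinite, or if $\Lambda^0$ is finite, then tracial
aperiodicity can be omitted from \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main}.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the other two conditions are automatic. The purely infinite case of (2) follows from
Lemma~\ref{lem:measures}. Suppose that $\Lambda^0$ is finite and $\Lambda$ is strongly
aperiodic, and let $g$ be a graph trace with $g(v)<\infty$. As $g$ takes finitely many values,
the nonzero $\mu_{g,v}$-measures of cylinder sets are bounded away from zero. So the support $S$
of $\mu_{g,v}$ is finite. It is $\Gg|_{Z(v)}$-invariant, so the closed invariant set
$\overline{O(S)}$ meets the open set $Z(v)$ exactly in $S$. The points of $S$ are therefore
isolated in $\overline{O(S)}$, and hence aperiodic. So \eqref{eq:ta} holds.
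\end{proof}

\section{Examples}\label{sec:examples}

We first observe that the conditions in Theorem~\ref{thm:main}(ii) are independent.

\begin{eg}
The $2$-graphs of Examples~6.1 and~6.2 in \cite{PSS} have purely infinite algebras, so they are
tracially aperiodic. The first (with $n\geq3$) is strongly aperiodic, and fails only
$K_0$-liftability. The second has algebra $\Oo_2\otimes C(\TT)$, and fails only strong
aperiodicity. The algebra of \cite[Example~6.3]{PSS} is simple and has real rank one, so its
graph fails only tracial aperiodicity.
\end{eg}

The rest of the section shows that the bound $k\le3$ in Theorem~\ref{thm:main} is sharp.

\begin{thm}\label{thm:example}
\begin{enumerate}
\item There are $3$-graphs $\Theta_0$ and $\Theta_1$ with the same finite skeleton such that
$K_0(C^*(\Theta_0))\not\cong K_0(C^*(\Theta_1))$.
\item For each $k\ge4$ there are strongly aperiodic $k$-graphs $\Lambda_0$ and $\Lambda_1$, with
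the same finite skeleton and purely infinite $C^*$-algebras, such that $C^*(\Lambda_0)$ has real
rank zero and $C^*(\Lambda_1)$ does not.
\end{enumerate}
\end{thm}

We use the standard results on $1$-graph algebras in \cite{Rae}. From now on $F$ denotes the
$1$-graph with vertices $a,b$ and adjacency matrix $\mat2112$, and $C=C^*(F)$. This algebra is
simple, and $K_0(C)\cong K_1(C)\cong\ZZ$. Let $f_0,f_1$ be the loops at $a$. Label the edges as
follows: $\ell(f_1)=1$; $\ell=-2$ on the edge with range $b$ and source $a$, and on one of the
loops at $b$; and $\ell=0$ on the other edges. Let $\beta$ be the circle action on $C$ with
$\beta_z(s_f)=z^{\ell(f)}s_f$, and put $p=s_a$.

\begin{lemma}\label{lem:unitary}
There is a unitary $u\in pCp$ with $\beta_z(u)=zu$. The fixed-point algebra $B=(pCp)^\beta$ has
$K_0(B)=\ZZ[p]\cong\ZZ$ and $K_1(B)=0$.
\end{lemma}

\begin{proof}
Consider the skew product $F\times_\ell\ZZ$, in which $(f,n)$ has range $(r(f),n)$ and source
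$(s(f),n+\ell(f))$. It is strongly connected, since $F$ has cycles at $a$ with labels $1$ and
$-2$. So its $C^*$-algebra is simple and purely infinite.

Its $K$-groups are the cokernel and kernel of the endomorphism of $\ZZ[t^{\pm1}]^2$ given by the
relations
\[
a=(1+t)a+b,\qquad b=t^{-2}a+(1+t^{-2})b .
\]
These say that $b=-ta$ and $b=-a$, and the determinant is nonzero. So $K_1=0$, and
$K_0\cong\ZZ$ is generated by $[s_{(a,0)}]=[s_{(a,1)}]$. In particular $s_{(a,0)}$ and
$s_{(a,1)}$ are equivalent.

The formula $s_{(f,n)}\mapsto s_f\otimes e_{n,n+\ell(f)}$ embeds $C^*(F\times_\ell\ZZ)$ in
$C\otimes\mathcal K(\ell^2(\ZZ))$. It identifies
$s_{(a,0)}C^*(F\times_\ell\ZZ)s_{(a,n)}$ with the $n$th spectral subspace of $pCp$. Taking $n=0$
and $n=1$ gives the two assertions.
\end{proof}

Grade $C$ by $\beta_{-1}$, and write $|x|\in\{0,1\}$ for the parity of a homogeneous element.
Put $\xi=\mat0110$ and $\zeta=\mat100{-1}$. Define homomorphisms
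$j_1,j_2:C\to M_2\otimes C\otimes C$ by
\[
j_1(x)=\xi^{|x|}\otimes x\otimes1,\qquad j_2(x)=\zeta^{|x|}\otimes1\otimes x .
\]
The algebra $D$ generated by their images is the graded tensor product of $C$ with itself. Since
$\xi\zeta=-\zeta\xi$, there is a homomorphism $\rho:C\otimes C\to M_2(D)$ such that
\[
\rho(x\otimes1)=\xi^{|x|}\otimes j_1(x),\qquad\rho(1\otimes x)=\zeta^{|x|}\otimes j_2(x).
\]

\begin{lemma}\label{lem:odd}
We have $K_0(D)\cong K_1(D)\cong\ZZ^2$, and the image of $\rho_*:K_0(C\otimes C)\to K_0(D)$ is
not contained in $2K_0(D)$.
\end{lemma}

\begin{proof}
The projection $e=j_1(p)j_2(p)$ is full in $D$. The action $\id\otimes\beta\otimes\beta$ of
$\TT^2$ restricts to $eDe$, with fixed-point algebra $B\otimes B$. The unitaries
$U=j_1(u)j_2(p)$ and $V=j_1(p)j_2(u)$ of $eDe$ anticommute, and have degrees $(1,0)$ and
$(0,1)$. Hence $eDe$ is the iterated crossed product $((B\otimes B)\rtimes\ZZ)\rtimes\ZZ$
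implemented by $U$ and $V$. Its subalgebra $C^*(U,V)=(\CC\rtimes\ZZ)\rtimes\ZZ$ is the rotation
algebra $A_{1/2}$.

By Lemma~\ref{lem:unitary} and the K\"unneth theorem, $\CC\to B\otimes B$ induces an isomorphism
in $K$-theory. Applying the Pimsner--Voiculescu sequence and the five lemma twice, we see that
$A_{1/2}\to eDe\subseteq D$ does too. This proves the first assertion.

The unitaries $u\otimes p$ and $p\otimes u$ generate a copy of $A_0=C(\TT^2)$, and $\rho$ sends
them to $\xi\otimes U$ and $\zeta\otimes V$. So $\rho$ restricts to a $\TT^2$-equivariant
homomorphism $A_0\to M_2(A_{1/2})$. It pulls back the canonical trace, amplified by the
unnormalised trace of $M_2$, to twice the canonical trace.

For $\theta\in\{0,\frac12\}$, the canonical trace and the Chern number identify
$K_0(A_\theta)$ with the subgroup of $\RR^2$ generated by $(1,0)$ and $(\theta,1)$
\cite{Con,Ell}. Both invariants are computed from the trace and the derivations that generate
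the $\TT^2$-action, so $\rho_*$ doubles both. Thus $\rho_*(0,1)=(0,2)$. This is not divisible by
$2$ in $K_0(A_{1/2})$, because $(0,1)$ is not an integer combination of $(1,0)$ and
$(\frac12,1)$.
\end{proof}

We now construct the graphs. Form a $1$-graph $E$ from $F$ by adding a vertex $w$, three loops
at $w$, and two edges $h_0,h_1$ with source $w$ and range $a$. Let $\Theta_0=E\times F\times F$.
We name an edge of $\Theta_0$ by the edge of $E$ or $F$ that it comes from. We use $f$ for edges
of the second colour and $g$ for edges of the third, and say that such an edge lies \emph{over}
its first coordinate in $\{a,b,w\}$.

Let $\tau$ be the automorphism of $F$ that exchanges $f_0$ and $f_1$ and fixes all other edges.
Let $\chi(f)=\ell(f)\bmod2$. We define $\Theta_1$ on the skeleton of $\Theta_0$ by the rules
\begin{equation}\label{eq:rules}
h_if=fh_{i+\chi(f)},\qquad h_ig=\tau^i(g)h_i,\qquad fg=\tau^{\chi(f)}(g)f\ \text{ over }w,
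\end{equation}
with indices modulo $2$. All other factorisation rules are those of the product. By
\cite[Theorems~4.4 and~4.5]{HRSW} we need only check that the two ways of reversing the colours
of a three-coloured path agree. This is clear unless the path has the form $h_ifg$. In that
case, with $\chi=\chi(f)$, they are
\begin{align*}
h_ifg&\to h_i\tau^{\chi}(g)f\to\tau^{i+\chi}(g)h_if\to\tau^{i+\chi}(g)fh_{i+\chi},\\
h_ifg&\to fh_{i+\chi}g\to f\tau^{i+\chi}(g)h_{i+\chi}\to\tau^{i+\chi}(g)fh_{i+\chi},
\end{align*}
where the last step takes place over $a$. So $\Theta_1$ is a $3$-graph.

In both graphs the only nontrivial saturated hereditary set is $H=\{w\}\times F^0\times F^0$.
Write $I_i$ for the corresponding ideal of $C^*(\Theta_i)$. The quotient is $C^{\otimes3}$ in
both cases.

Deleting $h_0$, $h_1$ and the second-colour copies of $f_1$ from either graph leaves a
sub-$3$-graph with the same vertices. This subgraph is a product of aperiodic $1$-graphs. Hence
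both $\Theta_i$ are strongly aperiodic. In the same way, the $2$-graph $\Sigma$ formed by the
edges of $\Theta_1$ of the second and third colours over $w$ is aperiodic. It is also strongly
connected, so $C^*(\Sigma)$ is simple \cite[Proposition~4.8]{KP}.

\begin{lemma}\label{lem:dies}
We have $K_0(I_i)\cong(\ZZ/2)^2$ for $i=0,1$. The map $K_*(I_0)\to K_*(C^*(\Theta_0))$ is
injective in both degrees, but $K_0(I_1)\to K_0(C^*(\Theta_1))$ is not injective.
\end{lemma}

\begin{proof}
The group $K_0(C^*(E))$ has generators $a,b,w$ and relations $a+b+2w=a+b=2w=0$. So the corner
$\Oo_3$ at $w$, which has $K$-groups $(\ZZ/2,0)$, injects in $K$-theory. Since $K_*(C)$ is free,
the claims about $I_0$ follow from the K\"unneth theorem.

Let $\vartheta$ be the automorphism of $C$ that sends $s_{f_0}$ and $s_{f_1}$ to
$(s_{f_0}+s_{f_1})/\sqrt2$ and $(s_{f_0}-s_{f_1})/\sqrt2$, and fixes the other generators. Put
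$s'_g=\vartheta(s_g)$. Then $\beta_{-1}(s'_g)=s'_{\tau(g)}$, and so
\[
j_1(s_f)j_2(s'_g)=j_2(s'_{\tau^{\chi(f)}(g)})j_1(s_f).
\]
Hence the elements $j_1(s_f)j_2(s_v)$ and $j_1(s_v)j_2(s'_g)$, for $v\in F^0$, determine a
Cuntz--Krieger $\Sigma$-family that generates $D$. By simplicity, $C^*(\Sigma)\cong D$.

It follows that $C^*(H\Theta_1)\cong\Oo_3\otimes D$. By Lemma~\ref{lem:odd} and the K\"unneth
theorem, the inclusion $\iota_w:D\to C^*(H\Theta_1)\subseteq I_1$ induces an isomorphism
\begin{equation}\label{eq:ideal}
K_0(D)/2K_0(D)\cong K_0(I_1).
\end{equation}
Here $\iota_w$ sends $j_1(s_f)$ to the sum of the generators for the second-colour copies of $f$
over $w$. It sends $j_2(s'_g)$ to the corresponding sum for the third-colour copies of $g$. Over
$a$ and $b$ the factorisation rules are those of $F\times F$. So there are homomorphisms
$\iota_a,\iota_b:C\otimes C\to C^*(\Theta_1)$ defined by the same prescription on $s_f\otimes1$
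and $1\otimes s'_g$.

For an edge $e$ of $E$, let $T_e$ be the sum of the generators for the four first-colour copies
of $e$. Then $T_e^*T_e=\iota_{s(e)}(1)$ and $\iota_y(1)=\sum_{r(e)=y}T_eT_e^*$ for $y\in E^0$.
The rules \eqref{eq:rules} give
\begin{align*}
\iota_a(s_f\otimes1)T_{h_i}&=T_{h_{i+\chi(f)}}\,\iota_w(j_1(s_f)),\\
\iota_a(1\otimes s'_g)T_{h_i}&=T_{h_i}\,\iota_w\bigl(j_2(\beta_{-1}^i(s'_g))\bigr).
\end{align*}
For an edge $e$ of $F\subseteq E$, the element $T_e$ intertwines $\iota_{r(e)}$ and
$\iota_{s(e)}$ on these generators. Let $T$ be the row $(T_{h_0}\ \ T_{h_1})$. Then
\begin{align*}
\iota_a(x)&=\sum_{e\in aF^1}T_e\,\iota_{s(e)}(x)\,T_e^*+T\,(\id\otimes\iota_w)(\rho(x))\,T^*,\\
\iota_b(x)&=\sum_{e\in bF^1}T_e\,\iota_{s(e)}(x)\,T_e^*
\end{align*}
for all $x\in C\otimes C$, because in each line both sides are homomorphisms and they agree on
generators. As maps into $K_0(C^*(\Theta_1))$, therefore,
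\[
\iota_{a*}=2\iota_{a*}+\iota_{b*}+\iota_{w*}\rho_*\qquad\text{and}\qquad
\iota_{b*}=\iota_{a*}+2\iota_{b*}.
\]
These equations force $\iota_{w*}\rho_*=0$. But as a map into $K_0(I_1)$, the composite
$\iota_{w*}\rho_*$ is nonzero by Lemma~\ref{lem:odd} and \eqref{eq:ideal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
(1) The quotient $C^{\otimes3}$ has free $K$-theory. So the torsion subgroup of
$K_0(C^*(\Theta_i))$ is the image of $K_0(I_i)$. By Lemma~\ref{lem:dies}, it has order $4$ for
$i=0$ and order at most $2$ for $i=1$.

(2) Let $\Lambda_i=\Theta_i\times F^{k-3}$, where $F^{k-3}$ is the product of $k-3$ copies of
$F$. These $k$-graphs have the same skeleton, and they are strongly aperiodic by the argument
given for $\Theta_i$. Every vertex has at least two loops of the first colour, so every vertex
projection is properly infinite. By \cite[Lemma~5.2]{PSS}, both algebras are purely infinite.

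The only nontrivial ideal of $C^*(\Lambda_i)$ is $I_i\otimes C^{\otimes(k-3)}$. Both $K$-groups
of $C^{\otimes(k-3)}$ are free and nonzero. So by the K\"unneth theorem, the inclusion of this
ideal is injective on $K_1$ if and only if $K_*(I_i)\to K_*(C^*(\Theta_i))$ is injective in both
degrees. By Lemma~\ref{lem:dies}, $C^*(\Lambda_0)$ is $K_0$-liftable and $C^*(\Lambda_1)$ is
not. The result follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:cases}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} Q. An and Z. Liu, \emph{Complexity rank one implies real rank zero}, preprint,
arXiv:2608.12089.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct.
Anal. \textbf{99} (1991), 131--149.

\bibitem{Con} A. Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad.
Sci. Paris S\'er. A--B \textbf{290} (1980), A599--A604.

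\bibitem{DZ} T. Downarowicz and G. Zhang, \emph{Symbolic extensions of amenable group actions
and the comparison property}, Mem. Amer. Math. Soc. \textbf{281} (2023).

\bibitem{EL} G. Elek and G. Lippner, \emph{Borel oracles. An analytical approach to
constant-time algorithms}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2939--2947.

\bibitem{ET} G. Elek and \'A. Tim\'ar, \emph{The almost finite--purely infinite dichotomy for
minimal amenable ample groupoids}, preprint, arXiv:2610.06713.

\bibitem{Ell} G. A. Elliott, \emph{On the $K$-theory of the $C^*$-algebra generated by a
projective representation of a torsion-free discrete abelian group}, Operator algebras and group
representations, Vol.~I, Pitman, 1984, 157--184.

\bibitem{Eva} D. G. Evans, \emph{On the $K$-theory of higher rank graph $C^*$-algebras}, New
York J. Math. \textbf{14} (2008), 1--31.

\bibitem{FGS} J. Fletcher, E. Gillaspy and A. Sims, \emph{Homotopy of product systems and
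$K$-theory of Cuntz--Nica--Pimsner algebras}, arXiv:1911.00959.

\bibitem{GL} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of
amenable groups}, preprint, arXiv:2609.23702.

\bibitem{HRSW} R. Hazlewood, I. Raeburn, A. Sims and S. B. G. Webster, \emph{Remarks on some
fundamental results about higher-rank graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc.
\textbf{56} (2013), 575--597.

\bibitem{HS} J. H. Hong and W. Szyma\'nski, \emph{Purely infinite Cuntz--Krieger algebras of
directed graphs}, Bull. London Math. Soc. \textbf{35} (2003), 689--696.

\bibitem{HK} J. E. Hopcroft and R. M. Karp, \emph{An $n^{5/2}$ algorithm for maximum matchings
in bipartite graphs}, SIAM J. Comput. \textbf{2} (1973), 225--231.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math.
\textbf{6} (2000), 1--20.

\bibitem{LZ} K. Li and J. Zhang, \emph{Tracial states on groupoid $C^*$-algebras and essential
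freeness}, arXiv:2401.15546.

\bibitem{LMW} C. Liu, X. Ma and J. Wu, \emph{Groupoid strict comparison for ample groupoids:
fiberwise supramenability and topological amenability}, preprint, arXiv:2610.08511.

\bibitem{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on non-amenable
groups}, European J. Combin. \textbf{32} (2011), 1115--1125.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of
amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{Pask} D. Pask, \emph{Nuclear dimension, pure infiniteness and real rank for higher rank
graph $C^*$-algebras}, preprint, arXiv:2607.27691.

\bibitem{PRRS} D. Pask, I. Raeburn, M. R{\o}rdam and A. Sims, \emph{Rank-two graphs whose
$C^*$-algebras are direct limits of circle algebras}, J. Funct. Anal. \textbf{239} (2006),
137--178.

\bibitem{PSS} D. Pask, A. Sierakowski and A. Sims, \emph{Real rank and topological dimension of
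higher rank graph algebras}, arXiv:1503.08517.

\bibitem{PR} C. Pasnicu and M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras of real rank
zero}, J. Reine Angew. Math. \textbf{613} (2007), 51--73.

\bibitem{Phi} N. C. Phillips, \emph{Crossed products of the Cantor set by free minimal actions
of $\ZZ^d$}, Comm. Math. Phys. \textbf{256} (2005), 1--42.

\bibitem{Rae} I. Raeburn, \emph{Graph algebras}, CBMS Regional Conference Series in Mathematics
103, Amer. Math. Soc., 2005.

\bibitem{RSY} I. Raeburn, A. Sims and T. Yeend, \emph{Higher-rank graphs and their
$C^*$-algebras}, Proc. Edinb. Math. Soc. \textbf{46} (2003), 99--115.

\end{thebibliography}

\end{document}
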